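\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Span}{span}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ht}{\widetilde H}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
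\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}

\title{Tableau formulas for wreath Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial formula for Haiman's wreath Macdonald polynomials, for
every cyclic group and every core. Up to an explicit product, each polynomial is
a generating series of semistandard tableaux in which every tableau contributes
one monomial. The series has a compact form with finitely many terms for each
coefficient. We also obtain a positive rule for the Schur expansion at $t=0$,
that is, for the wreath analogues of the Kostka--Foulkes polynomials. The proof
is elementary and does not assume that the polynomials exist.
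\end{abstract}

\maketitle

\section{Introduction}

The \emph{wreath Macdonald polynomials} $\Ht_\lambda(X;q,t)$ were proposed by
Haiman \cite{Hai03} as the analogues, for the groups $(\Z/r\Z)\wr S_n$, of the
modified Macdonald polynomials \cite{Mac,Hai01}. They are symmetric functions in
$r$ sets of variables, characterized by two triangularity conditions and a
normalization. Each $r$-core gives a basis, and $r=1$ is the classical case.
Their existence and Schur positivity were proved by Bezrukavnikov, Finkelberg and
Vologodsky \cite{BF}, using quantization in positive characteristic. Wen
\cite{Wen} found a second proof of existence through quantum toroidal algebras.

When $r=1$, the polynomials can be written down directly. Haglund, Haiman and
Loehr \cite{HHL} expressed them as sums over fillings of a Young diagram. Many
further formulas have followed, among them the matrix products of Cantini, de Gier
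and Wheeler \cite{CGW}, the multiline queues of Corteel, Mandelshtam and Williams
\cite{CMW}, the compact formulas of Corteel, Haglund, Mandelshtam, Mason and
Williams \cite{CHMMW}, and the formulas of Jin and Lin \cite{JL}.

For general $r$, much of the algebraic theory is now in place, including
difference operators \cite{OSW} and Tesler identities \cite{RW}. For special cores
the polynomials factor into plethystic substitutions of classical ones; see the
survey \cite{OS}. However, we know of no earlier combinatorial formula that
applies to an arbitrary core.

Here we supply such a formula. Our first main result, Theorem~\ref{thm:main},
states that
\[
\Ht_\lambda(X;q,t^{-1})=
\prod_{\substack{s\in\lambda\\ r\mid \arm(s)+\leg(s)+1}}
\bigl(1-q^{\arm(s)}t^{\leg(s)+1}\bigr)\;\sum_T x^T\,\frac{\wt(T)}{\wt(T_0)} .
\]
The sum is over semistandard tableaux on the $r$-quotient of $\lambda$ whose
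entries are pairs of integers, $\wt(T)$ is a monomial read from the abacus, and
$T_0$ is one explicit tableau. We have not seen this formula before even for
$r=1$. Our second result, Theorem~\ref{thm:compact}, sums the series in closed
form. If every component of the quotient is a hook, all denominators cancel and
there is one monomial for each filling, as in \cite{HHL}. Our third result,
Theorem~\ref{thm:schur}, is a finite positive rule for the Schur coefficients of
the monic polynomial $P_\lambda(X;q,t)$ at $t=0$, for all $r$ and $\lambda$. For
general $\lambda$, $q$ and $t$ we do not obtain a finite positive formula free of
denominators, and we do not reprove the positivity theorem of \cite{BF}.

Like \cite{HHL}, we verify the defining conditions directly. We write the sum as a
trace, in the spirit of \cite{CGW,CMW}, of operators modelled on the ribbon
operators of \cite{LLT,Lam}. These are analyzed with the wedge construction of
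Kashiwara, Miwa and Stern \cite{KMS}. The form of the answer was suggested by
Griffeth's bases for standard modules of Cherednik algebras \cite{Gri} and by
Webster's tilting bundles on Coulomb branches \cite{Web}. Neither is used in the
proof.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:main} states the tableau
formula, and Section~\ref{sec:compact} derives its compact form.
Section~\ref{sec:proof} proves the tableau formula, and Section~\ref{sec:schur}
gives the Schur expansion at $t=0$.

\section{Definitions}\label{sec:def}

Diagrams are drawn in French notation. For a cell $s$, the numbers $\arm(s)$ and
$\leg(s)$ count the cells to its right and above it. We write
$\N=\{0,1,2,\dots\}$, and $\chi(\cdot)$ is $1$ or $0$ according as its argument is
true or false. Partitions are compared in dominance order. An integer $r\ge1$ is
fixed throughout.We call the integers \emph{sites}, and the sites congruent to $i$ modulo $r$ form
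\emph{runner} $i$. The \emph{beads} of a partition $\lambda$ occupy the sites
$B(\lambda)=\{\lambda_j-j+1: j\ge1\}$, and the other sites are \emph{holes}. A
partition $\kappa$ is an \emph{$r$-core} if its beads on each runner $i$ form a
set $K_i=\{k_i,k_i-r,k_i-2r,\dots\}$. For a partition $\alpha$, put
\[
K_i[\alpha]=\{k_i+r(\alpha_j-j+1):j\ge1\}.
\]
Every $\lambda$ satisfies $B(\lambda)=\bigcup_{i\in\Z/r\Z}K_i[\lambda^{(i)}]$ for
a unique core $\kappa$ and a unique \emph{quotient}
$\lambda^\bullet=(\lambda^{(0)},\dots,\lambda^{(r-1)})$. From now on $\lambda$ and
$\nu$ have the same core $\kappa$, and their quotients have $n$ cells.

If $u$ is the cell in column $a$ and row $b$ of $\lambda^{(i)}$, we set
$\row(u)=b$ and define its \emph{head} to be $c(u)=k_i+r(a-b+1)$. Adding $u$ to a
quotient moves a bead from $c(u)-r$ to $c(u)$. We write $u'<u$ if $u'\ne u$ lies
in the same component as $u$, weakly below it and weakly to its left.

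Let $X^{(i)}=\{x^{(i)}_1,x^{(i)}_2,\dots\}$, for $i\in\Z/r\Z$, be alphabets, and
put $\bs_\lambda=\prod_i s_{\lambda^{(i)}}[X^{(i)}]$. For $z\in\{q,t^{\pm1}\}$ let
$\Phi_z$ be the invertible plethystic substitution
\[
\Phi_z:\ p_k[X^{(i)}]\longmapsto p_k[X^{(i)}]-z^kp_k[X^{(i+1)}].
\]

\begin{definition}[\cite{Hai03}]\label{def:wreath}
The \emph{wreath Macdonald polynomial} $\Ht_\lambda(X;q,t)$ is characterized by
\[
\Phi_q\Ht_\lambda\in\Span_{\Q(q,t)}\{\bs_\nu:\nu\ge\lambda\},\qquad
\Phi_{1/t}\Ht_\lambda\in\Span_{\Q(q,t)}\{\bs_\nu:\nu\le\lambda\},
\]
and the condition that $s_{(n)}[X^{(0)}]$ has coefficient $1$ in its Schur
expansion. The \emph{monic} polynomial $P_\lambda(X;q,t)$ is the scalar multiple
of $\Phi_t\Ht_\lambda(X;q,t^{-1})$ in which $\bs_\lambda$ has coefficient $1$.
\end{definition}

\begin{remark}
Conventions vary. Normalizing with another alphabet only changes a scalar. To pass
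to the convention with $X^{(i-1)}$ in place of $X^{(i+1)}$ in $\Phi_z$, substitute
$X^{(i)}\mapsto-X^{(i+1)}$ plethystically, invert $q$ and $t$, and renormalize.
\end{remark}

\section{A tableau formula for wreath Macdonald polynomials}\label{sec:main}

Recall that for $r=1$ the formula of \cite{HHL} reads
$\Ht_\lambda=\sum_\sigma x^\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}$, summed over
all fillings of $\lambda$ by positive integers. In our formula each cell carries a
second integer.

\begin{definition}
A \emph{tableau} $T$ of shape $\lambda^\bullet$ gives each cell $u$ an entry
$(m(u),\ell(u))\in\N\times\Z_{>0}$, so that in lexicographic order the entries of
each component increase weakly along rows and strictly up columns. We call $m(u)$
the \emph{level}, $\ell(u)$ the \emph{label}, and $c(u)+m(u)\bmod r$ the
\emph{color} of $u$. We set
\[
x^T=\prod_u x^{(c(u)+m(u))}_{\ell(u)} .
\]
\end{definition}

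One should think of an entry as the time at which a bead moves. For a pair $e$,
let $T_{<e}$ be the partition whose quotient consists of the cells with entry less
than $e$. A site $p$ is \emph{vacant at} $e$ if $p\notin B(T_{<e})$ and no cell
with entry $e$ has head $p$.

\begin{definition}\label{def:wt}
For a cell $u$ and $j\ge 1$, let $p_j(u)$ be the site in $[c(u)-r,c(u))$ congruent
to $c(u)+j$ modulo $r$. Define
\[
\wt(T)=\prod_u\prod_{j=1}^{m(u)}
\begin{cases}
q&\text{if $p_j(u)$ is vacant at $(m(u)-j,\ell(u))$,}\\
t&\text{otherwise,}
\end{cases}
\qquad F_\lambda=\sum_T x^T\wt(T),
\]
where $T$ runs over all tableaux of shape $\lambda^\bullet$.
\end{definition}

The degree of $\wt(T)$ is $\sum_u m(u)$, so $F_\lambda$ has coefficients in
$\N[[q,t]]$. Let $T_0$ be the tableau with all labels $1$ and with levels
$m(u)=(-c(u)\bmod r)+r(\row(u)-1)$, the residue being taken in $[0,r)$. Let
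\[
\Pi_\lambda=\prod_{s\in\lambda,\ r\mid \arm(s)+\leg(s)+1}
\bigl(1-q^{\arm(s)}t^{\leg(s)+1}\bigr).
\]

\begin{theorem}\label{thm:main}
For every $r$ and $\lambda$, the conditions of Definition~\ref{def:wreath} have a
unique solution, and
\[
\Ht_\lambda(X;q,t^{-1})=\frac{\Pi_\lambda}{\wt(T_0)}\sum_T x^T\wt(T),
\qquad P_\lambda(X;q,t)=\Phi_tF_\lambda .
\]
\end{theorem}

\begin{example}
Let $r=1$ and $\lambda=(2)$, with entries $(a,k)\le(b,\ell)$. Put
$e=\chi(k>\ell)$, so that $b\ge a+e$. The first cell contributes $t^a$ and the
second $q^{a+e}t^{b-a-e}$. Hence
$F_{(2)}=(s_2+qs_{11})/\bigl((1-t)(1-qt)\bigr)$, and $\Ht_{(2)}=s_2+qs_{11}$.
\end{example}

\begin{example}\label{ex:22}
Let $r=2$ and $\lambda=(2,2)$. The core is empty, and the quotient has two cells
$u,u'$ with heads $2,1$. Write $(m,\ell)$ and $(m',\ell')$ for their entries. For
levels at most $1$ we find:
\[
\begin{array}{c|cccc}
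(m,m')&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
\text{colors}&(0,1)&(0,0)&(1,1)&(1,0)\\
\wt&1&t(q/t)^{\chi(\ell<\ell')}&t(q/t)^{\chi(\ell<\ell')}&qt
\end{array}
\]
Adding $2$ to $m$ or to $m'$ multiplies the weight by $t^2$ or by $qt$,
respectively. Since $\Pi_\lambda=(1-t^2)(1-qt)$ and $\wt(T_0)=t$, we get
\[
\Ht_{(2,2)}=(s_2+qts_{11})[X^{(0)}]+(q+t)s_1[X^{(0)}]s_1[X^{(1)}]
+(s_2+qts_{11})[X^{(1)}].
\]
\end{example}

The proof of Theorem~\ref{thm:main} has two parts. The normalization comes from
Proposition~\ref{prop:norm}, and the triangularity from
Proposition~\ref{prop:key}.

\section{A compact formula for wreath Macdonald polynomials}\label{sec:compact}

We first rewrite the weight. Given labels, choose distinct \emph{phases}
$\phi(u)\in(0,1)$ that increase with $(\ell(u),c(u),-\row(u))$ in lexicographic
order. Put $\tau(u)=m(u)+\phi(u)$. A choice of levels gives a tableau if and only
if $\tau(u')<\tau(u)$ whenever $u'<u$.

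Now start from $B(\kappa)$, and let the bead move of $u$ take place at time
$\tau(u)$. Then $p_j(u)$ is vacant at $(m(u)-j,\ell(u))$ exactly when it is a hole
at time $\tau(u)-j$. Indeed, among the cells with entry $(m(u)-j,\ell(u))$, one
with head $p_j(u)$ has smaller phase than $u$. One with head $p_j(u)+r$ has larger
phase, because it has a larger head, or the same head and a lower row.

\begin{lemma}\label{lem:floor}
For an ordered pair of cells $(u,u')$ write $d=c(u)-c(u')$ and
$\Delta=\tau(u)-\tau(u')$. The exponent of $t$ in $\wt(T)$ is
\[
\sum_u\sum_{j=1}^{m(u)}\chi\bigl(p_j(u)\in B(\kappa)\bigr)
+\sum_{0<d<r}\Bigl\lfloor\frac{\Delta+d}r\Bigr\rfloor
+\sum_{u'<u,\ d=r}\Bigl\lfloor\frac{\Delta}r\Bigr\rfloor
-\sum_{u'<u,\ d=0}\Bigl\lfloor\frac{\Delta}r\Bigr\rfloor .
\]
\end{lemma}

\begin{proof}
The occupancy of a site at a given time is its initial occupancy, plus the number
of earlier arrivals, minus the number of earlier departures. The initial
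occupancies give the first sum. For a pair $(u,u')$, count the $j\ge1$ with
$j\equiv-d\pmod r$ and $j<\Delta$; the bound $j\le m(u)$ is then automatic. This
number is added if $0<d\le r$ (arrivals) and subtracted if $-r<d\le0$
(departures). For $0<d<r$, the contributions of $(u,u')$ and $(u',u)$ add up to
$\lfloor(\Delta+d)/r\rfloor$, whatever the sign of $\Delta$. For $d\in\{0,r\}$ the
cells are comparable, and $\Delta>0$ if and only if $u'<u$.
\end{proof}

Define $\zeta(u)=q^{r-b}t^{b}$, where $b$ is the number of beads of $\lambda$ in
$(c(u)-r,c(u)]$.

\begin{proposition}\label{prop:shift}
If a tableau $T'$ is obtained from a tableau $T$ by adding $rk(u)$ to the level of
each cell $u$, where $k(u)\in\Z$, then $\wt(T')=\wt(T)\prod_u\zeta(u)^{k(u)}$.
\end{proposition}

\begin{proof}
The total degrees agree, so we compare the exponents of $t$. By
Lemma~\ref{lem:floor} the change is linear in the $k(u)$. Fix $u$ with head $c$.
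Let $n_p$ be the number of cells with head $p$, and let $n_p^-$ and $n_p^+$ count
those that are $<u$ and $>u$. The coefficient of $k(u)$ is
\[
\sum_{c-r<p<c}\bigl(\chi(p\in B(\kappa))+n_p-n_{p+r}\bigr)
+\bigl(\chi(c-r\in B(\kappa))+n^-_{c-r}-n^-_c\bigr)+n_c^+-n^+_{c+r}.
\]
The term indexed by $p$ is $\chi(p\in B(\lambda))$. The next bracket is the
occupancy of $c-r$ just before the move $u$, so it equals $1$. The site $c$ is
occupied just after that move, so $1+n_c^+-n_{c+r}^+=\chi(c\in B(\lambda))$.
\end{proof}

A \emph{colored filling} $\sigma$ assigns an arbitrary color and an arbitrary
label to each cell of $\lambda^\bullet$, and $x^\sigma$ is the corresponding
monomial. It determines each $\tau(u)$ modulo $r$. A \emph{standard tableau} is a
listing $S=(u_1,\dots,u_n)$ of the cells that is compatible with $<$. Let
$T(S,\sigma)$ be the unique tableau with colors and labels $\sigma$ such that
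\[
0<\tau(u_1)<r,\qquad 0<\tau(u_{k+1})-\tau(u_k)<r\quad(1\le k<n).
\]

\begin{theorem}\label{thm:compact}
We have
\[
F_\lambda=\sum_{S,\,\sigma}x^\sigma\wt(T(S,\sigma))
\prod_{k=1}^n\frac1{1-\zeta(u_k)\zeta(u_{k+1})\cdots\zeta(u_n)} .
\]
In particular, the coefficients of $F_\lambda$ lie in $\Q(q,t)$.
\end{theorem}

\begin{proof}
A tableau determines $\sigma$, and it determines $S$ by ordering the cells by
$\tau$. It arises from $T(S,\sigma)$ in exactly one way by adding, for each $k$, a
nonnegative multiple of $r$ to the levels of $u_k,\dots,u_n$. Now apply
Proposition~\ref{prop:shift}.
\end{proof}

Let $Z(u)$ be the product of $\zeta$ over the hook of $u$ in its component. The
heads in this hook are $h+r,h+2r,\dots,b$, for a hole $h$ and a bead $b$ of
$\lambda$. Every pair $h<b$ of a hole and a bead on one runner arises once. These
pairs also index the cells $s\in\lambda$ of hook length divisible by $r$, with
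$\arm(s)$ holes and $\leg(s)$ beads strictly between $h$ and $b$. Therefore
\begin{equation}\label{eq:hooks}
\prod_u(1-Z(u))=\Pi_\lambda .
\end{equation}

\begin{proposition}\label{prop:norm}
The coefficient of $(x_1^{(0)})^n$ in $F_\lambda$ is $\wt(T_0)/\Pi_\lambda$.
\end{proposition}

\begin{proof}
The tableaux with all labels $1$ and all colors $0$ are obtained by adding $r\pi$
to the levels of $T_0$, where $\pi:\lambda^\bullet\to\N$ increases weakly along
rows and columns. Gansner's theorem \cite{Gan} states that
$\sum_\pi\prod_u\zeta(u)^{\pi(u)}=\prod_u(1-Z(u))^{-1}$ for any weights $\zeta$
that are constant on the diagonals of each component. Combine this with
Proposition~\ref{prop:shift} and \eqref{eq:hooks}.
\end{proof}

Suppose that each $\lambda^{(i)}$ is a hook or is empty. Every cell $u$ other than
a corner $(1,1)$ then has exactly one neighbor $u^-$ to its left or below it. For
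a corner put $\tau(u^-)=0$. Let $T(\sigma)$ be the unique tableau with colors and
labels $\sigma$ such that $0<\tau(u)-\tau(u^-)<r$ for all $u$.

\begin{corollary}
If every nonempty component of $\lambda^\bullet$ is a hook, then
\[
\Ht_\lambda(X;q,t^{-1})=\sum_{\sigma}x^\sigma\,\wt(T(\sigma))/\wt(T_0),
\]
summed over all colored fillings of $\lambda^\bullet$.
\end{corollary}

\begin{proof}
Each tableau arises uniquely from some $T(\sigma)$ by adding, for each $u$, a
nonnegative multiple of $r$ to the levels in the hook of $u$. By
Proposition~\ref{prop:shift} and \eqref{eq:hooks},
$\Pi_\lambda F_\lambda=\sum_\sigma x^\sigma\wt(T(\sigma))$. Apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of the tableau formula}\label{sec:proof}

\subsection{The sum as a trace}

A \emph{stack of color $i$} is a sequence $\bA=(A_0,A_1,\dots)$ in which $A_m$,
the \emph{level} $m$ of the stack, has the form $K_{i-m}[\alpha_m]$ for a
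partition $\alpha_m$. If $\bA$ has color $i-1$, then
$\iota\bA=(K_i,A_0,A_1,\dots)$ has color $i$.

For $c\equiv i-m\pmod r$ we define an operator $U_{m,c}$ on formal sums of stacks
of color $i$. It moves a bead of $A_m$ from $c-r$ to $c$, and gives zero if this
is impossible. For each $m'<m$ it also multiplies by $t$ if $A_{m'}$ meets the
\emph{window} $[c-r,c)$, and by $q$ if it does not.

Order the pairs $(m,c)$ by increasing $c$, with ties broken by decreasing $m$. Let
$\sH(x)$ apply the operators $1+xU_{m,c}$ in this order, and let $\sV(x)$ apply
them in the opposite order. Beads only move to larger sites, so each matrix entry
of these operators, their products and their inverses is a finite sum. It involves
only stacks lying between the initial and the final one. Since $U_{m,c}^2=0$, we
have $\sH(x)\sV(-x)=1$.

Consider a move $(m,c)$, and the site $p$ of its window on a lower level $m'$. In
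our order, the arrival $(m',p)$ precedes $(m,c)$ and the departure $(m',p+r)$
follows it. This gives the following descriptions.
\begin{itemize}
\item[(H)] In $\sH(x)$, any finite set of holes moves by $-r$, provided no two
holes collide. A lower level gives a move the factor $q$ if it has a stationary
hole in the window, and the factor $t$ otherwise.
\item[(V)] In $\sV(x)$, any finite set of beads moves by $+r$, provided no two
beads collide. A lower level gives a move the factor $t$ if it has a stationary
bead in the window, and the factor $q$ otherwise.
\end{itemize}

Put $\Gamma[X]=\cdots\sH(x_2)\sH(x_1)$. Given a tableau, let $A^i_m$ be the set of
beads on runner $i-m$ once the cells of level at most $m$ have been added. The
cells of color $i$ lead from $\iota\bA^{i-1}$ to $\bA^i$, and those with a fixed
label form one step of type (H), with the weight of Definition~\ref{def:wt}. Hence
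\begin{equation}\label{eq:trace}
F_\lambda=\sum_{(\bA^i)}\ \prod_{i\in\Z/r\Z}
\langle\bA^i|\,\Gamma[X^{(i)}]\,\iota\,|\bA^{i-1}\rangle .
\end{equation}
The sum is over tuples of stacks that \emph{end in $\lambda$}, meaning that
$A^i_m=K_{i-m}[\lambda^{(i-m)}]$ for all large $m$.

\subsection{Three lemmas on polynomials}

Let $s_j$ exchange $w_j$ and $w_{j+1}$ in $\Q(v)[w_1,\dots,w_L]$. The
Demazure--Lusztig operators
\[
\sT_j=v+\frac{vw_{j+1}-w_j}{w_j-w_{j+1}}(1-s_j)
\]
satisfy the braid relations and $(\sT_j-v)(\sT_j+1)=0$. They commute with
multiplication by symmetric polynomials. Showing only the exponents of $w_j$ and
$w_{j+1}$, we have
\begin{equation}\label{eq:Tmon}
\sT_jw^{(a,b)}=
\begin{cases}
w^{(b,a)}+(1-v)\sum_{a<k<b}w^{(k,a+b-k)}&\text{if }a<b,\\
vw^{(b,a)}+(v-1)\sum_{b<k\le a}w^{(k,a+b-k)}&\text{if }a\ge b.
\end{cases}
\end{equation}
For $\ba\in\N^L$, let $\inc(\ba)$ be its weakly increasing rearrangement. Let
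$E_\ba=\sT_\pi w^{\inc(\ba)}$, where $\pi$ is the shortest permutation with
$\pi\inc(\ba)=\ba$. These are nonsymmetric Hall--Littlewood polynomials. The Hecke
relations give, as usual,
\begin{equation}\label{eq:TE}
\sT_jE_\ba=v^{\chi(a_j\ge a_{j+1})}E_{s_j\ba}+\chi(a_j>a_{j+1})(v-1)E_\ba .
\end{equation}

The polynomial $(\sT_j+1)f$ is always symmetric in $w_j,w_{j+1}$. So if $\Alt$
denotes antisymmetrization within blocks of consecutive variables, then
$\Alt\sT_j=-\Alt$ whenever $j$ and $j+1$ share a block. By \eqref{eq:TE},
$\Alt E_\ba$ is alternating in the entries of $\ba$ within each block.

The first lemma is a known Pieri rule; compare \cite{BHMPS}.

\begin{lemma}\label{lem:pieri}
For $S\subseteq\{1,\dots,L\}$, let $1_S$ be its indicator vector, and let
$d(\ba,S)$ count the pairs $j<k$ with $j\notin S$, $k\in S$ and $a_j=a_k+1$. Then
\[
\prod_k(1+xw_k)\,E_\ba=\sum_Sx^{|S|}v^{d(\ba,S)}E_{\ba+1_S}.
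\]
\end{lemma}

\begin{proof}
If $\ba$ is weakly increasing, then $d=0$, and two entries of $\ba+1_S$ that are
out of order differ by $1$. So $E_{\ba+1_S}=w^{\ba+1_S}$ by \eqref{eq:Tmon}, and
the identity holds. Now assume it for $\ba$, let $a_j<a_{j+1}$, and apply $\sT_j$.
By \eqref{eq:TE}, the term indexed by $S$ becomes the term indexed by $s_jS$. It
gains a factor $v$ exactly when $j\in S$, $j+1\notin S$ and $a_{j+1}=a_j+1$. This
matches the change from $d(\ba,S)$ to $d(s_j\ba,s_jS)$.
\end{proof}

Fix real \emph{offsets} $0\le\epsilon_1\le\dots\le\epsilon_L<1$. Write
$\bb\preceq\ba$ if $\sum_kf(b_k+\epsilon_k)\le\sum_kf(a_k+\epsilon_k)$ for all
convex $f$. Write $\bb\prec\ba$ if in addition the inequality is strict for
$f(y)=y^2$.

\begin{lemma}\label{lem:order}
For any permutation $\pi$, every monomial $w^\bb$ of $\sT_\pi w^\ba$ satisfies
$\bb\preceq\pi\ba$. Moreover $E_\ba\in w^\ba+\Span\{w^\bb:\bb\prec\ba\}$.
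\end{lemma}

\begin{proof}
Draw the wiring diagram of a reduced word for $\pi$, and give each wire the offset
of its final position. At a crossing, let $\eta$ and $\eta'$ be the offsets of the
wires moving right and left. These wires do not cross again, so
$0\le\eta-\eta'<1$. A term of \eqref{eq:Tmon} replaces the numbers
$a+\eta,\ b+\eta'$ by $k+\eta',\ a+b-k+\eta$. Here $a<k\le b$ if $a<b$, and
$b\le k\le a$ otherwise. In both cases $k+\eta'$ lies between $a+\eta$ and
$b+\eta'$, which proves the first claim.

In computing $E_\ba$, the choice $k=b$ at every crossing meets only the case $a<b$
and gives $w^\ba$. At the first deviation from this choice, $k+\eta'$ lies
strictly between $a+\eta$ and $b+\eta'$.
\end{proof}

Fix $N\le L$ and put $\delta=(0,1,\dots,N-1)$. For a polynomial $f$ in $L-N$
variables let $f^+=f(w_{N+1},\dots,w_L)$. Let $\rho$ be the permutation with
$\rho(\ba,\bb)=(\bb,\ba)$ for $\ba\in\N^N$ and $\bb\in\N^{L-N}$. Let $e(\ba,\bb)$
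count the pairs $(j,k)$ with $a_j\ge b_k$.

\begin{lemma}\label{lem:vacuum}
The polynomial $w^\delta E_\bb^+-E_{(\delta,\bb)}$ is killed by antisymmetrization
in the first $N$ variables. The polynomial
$\sT_\rho(w^\delta E_\bb^+)-v^{e(\delta,\bb)}E_{(\bb,\delta)}$ is killed by
antisymmetrization in the last $N$ variables.
\end{lemma}

\begin{proof}
We claim that $E_{(\ba,\bb)}-E_\ba E_\bb^+$ has degree less than $|\ba|$ in
$w_1,\dots,w_N$. The operators $\sT_j$ with $j\ne N$ preserve this degree, so we
may assume that $\ba$ and $\bb$ are weakly increasing. Start from the sorted
monomial, with each $a_j$ ahead of the entries of $\bb$ equal to it. Move
$a_1,a_2,\dots$ in turn to positions $1,2,\dots$ by means of \eqref{eq:Tmon}. By
induction on $j$, all exponents that $a_j$ passes, and all that it leaves behind,
are smaller than $a_j$. So the exponent that reaches position $j$ is at most
$a_j$, with equality only if the term $w^{(b,a)}$ is taken at every step. This
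proves the claim. By induction on $|\ba|$ it follows that
\[
E_\ba E^+_\bb\in E_{(\ba,\bb)}+\Span\{E_{(\ba',\bb')}:|\ba'|<|\ba|\}.
\]

Next, each crossing of $\rho$ carries one of the first $N$ wires to the right
across one of the others. The second term of \eqref{eq:TE} lowers the entry on
that wire. Hence
\[
\sT_\rho E_{(\ba,\bb)}\in v^{e(\ba,\bb)}E_{(\bb,\ba)}
+\Span\{E_{(\bb',\ba')}:|\ba'|<|\ba|\}.
\]
Take $\ba=\delta$. A vector $\ba'\in\N^N$ with $|\ba'|<|\delta|$ has a repeated
entry, so all the error terms are killed.
\end{proof}

\subsection{Two polynomial models}

We realize stacks as polynomials in two ways, one for each triangularity
condition. For an integer $p_0$, the data are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{particles}&\text{coordinate of site }p&z&v&\text{ties listed by}\\ \hline
\text{holes}&(p_0-p)/r&t&q/t&\text{increasing level}\\
\text{beads}&(p-p_0)/r&q&t/q&\text{decreasing level}
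\end{array}
\]
By (H) and (V), a particle moving at level $m$ has weight $z^m$, times a factor
$v$ for each stationary particle of lower level in its window. Let $\sH^\circ$,
$\sV^\circ$ and $\Gamma^\circ$ be the operators with the factors $z^m$ removed.
This rescales each matrix entry by a power of $z$ that depends only on its initial
and final stacks.

To compute a given matrix entry, we keep only the levels $0,\dots,M$, for large
$M$. We choose $p_0$ so far out that, in all the stacks involved, all sites of
negative coordinate on these levels hold particles. Those particles never move and
lie in no window, so we discard them. Write the coordinate of each remaining
particle as $a+\epsilon$, with $a\in\N$ and $0\le\epsilon<1$. The offset
$\epsilon$ depends only on the level.

List the levels by increasing offset, with ties as in the table, and list the
particles in each level by increasing $a$. This gives a vector $\ba\in\N^L$ with
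one block for each level. Let $g(\ba)$ count the pairs $j<k$ such that particle
$j$ has a higher level than particle $k$ and $a_j\le a_k$. We identify the stack
with
\[
|\ba\rangle=v^{g(\ba)}\Alt E_\ba .
\]
The offsets are constant on blocks. So by Lemma~\ref{lem:order} the vectors
$|\ba\rangle$ are triangular, for $\prec$, with respect to the basis
$\Alt w^\ba$. In particular they are linearly independent.

\begin{lemma}\label{lem:model}
The operator $\Gamma^\circ[X]$ is multiplication by
$\prod_{\ell,k}(1+x_\ell w_k)$ in the hole model, and by
$\prod_{\ell,k}(1-x_\ell w_k)^{-1}$ in the bead model.
\end{lemma}

\begin{proof}
Multiply $|\ba\rangle$ by $\prod_k(1+xw_k)$ and use Lemma~\ref{lem:pieri}. Terms
with a collision inside a block vanish. In any other term, $|\ba+1_S\rangle$ has
coefficient $x^{|S|}v^{d(\ba,S)+g(\ba)-g(\ba+1_S)}$. A pair of particles
contributes $0$ or $1$ to the exponent of $v$. It contributes $1$ exactly when the
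particle of higher level moves, say from $a$ to $a+1$, and the particle of lower
level is stationary, either at $a+1$ and listed earlier, or at $a$ and listed
later.

For a move from coordinate $y$ to $y+1$, this says that the stationary particle
lies in $(y,y+1]$ in the hole model, and in $[y,y+1)$ in the bead model. In both
cases this is the window. So $\prod_k(1+xw_k)$ acts as $\sH^\circ(x)$ in the hole
model, and as $\sV^\circ(x)=\sH^\circ(-x)^{-1}$ in the bead model.
\end{proof}

It follows that the operators $\sH(x)$ commute. Thus the entries of $\Gamma[X]$
are symmetric functions, $F_\lambda$ is symmetric in each alphabet, and
$\Gamma[X-zY]=\Gamma[zY]^{-1}\Gamma[X]$. Substitute this in \eqref{eq:trace},
insert an intermediate stack $\bC^i$ in each factor, and sum over the $\bA^i$
first. For $z\in\{q,t\}$ we obtain
\begin{equation}\label{eq:trace2}
\Phi_zF_\lambda=\sum_{(\bC^i)}\ \prod_{i\in\Z/r\Z}
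\langle\bC^i|\,\Gamma[X^{(i)}]\,\iota\,\Gamma[zX^{(i)}]^{-1}\,|\bC^{i-1}\rangle ,
\end{equation}
where again the stacks end in $\lambda$. The rearrangement is valid because every
term has $n$ moves, and a move at level $m$ has degree at least $m$ in $q,t$. So
only finitely many terms have a given degree.

\subsection{Triangularity}

Let $f$ be a convex function. For a set $A$ of beads on runner $i$, put
$f(A)=\sum_{p\in A\setminus K_i}f(p)-\sum_{p\in K_i\setminus A}f(p)$. For stacks
that agree at all large levels, put $f(\bD,\bC)=\sum_m(f(D_m)-f(C_m))$.

\begin{proposition}\label{prop:key}
Let $\bA$ and $\bC$ be stacks of colors $i-1$ and $i$. Let $\theta$ be the
coefficient of $s_\alpha[X]$ in
$\langle\bC|\Gamma[X]\,\iota\,\Gamma[zX]^{-1}|\bA\rangle$, and put
$\bD=(K_i[\alpha],A_0,A_1,\dots)$.
\begin{enumerate}
\item[(a)] If $z=q$ and $\theta\ne0$, then $f(\bD,\bC)\ge0$ for all convex $f$.
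\item[(b)] Let $z=t$. If $\bC=\bD$, then $\theta=1$. If $\bC\neq\bD$ and
$\theta\ne0$, then $f(\bD,\bC)\le0$ for all convex $f$, with strict inequality
for $f(p)=p^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\iota$ raises levels by one. So a move on the runner that ends up at
level $m$ carries $z^m$, whichever of the two factors performs it. We may
therefore work with $\Gamma^\circ[X]\,\iota\,\Gamma^\circ[X]^{-1}$. This changes
$\theta$ by a power of $z$, which is $1$ if $\bC=\bD$.

For (a), use the bead model with $p_0\equiv i+1\pmod r$. Level $0$ is then the
last block, and we put $\sR=\sT_\rho$. For (b), use the hole model with
$p_0\equiv i\pmod r$. Level $0$ is then the first block, and we put $\sR=1$. We
use the same $p_0$, and the levels $0,\dots,M-1$, for stacks of color $i-1$.

Since $\kappa$ is a core, the block of $K_i$ is $\delta=(0,\dots,N-1)$ for some
$N$. In case (a) we have $g(\bb,\delta)=g(\bb)+e(\delta,\bb)$. In case (b) the
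first block never contributes to $g$. So Lemma~\ref{lem:vacuum} shows that
\[
\iota(\Alt h)=\Alt\sR(w^\delta h^+)
\]
for $h=v^{g(\bb)}E_\bb$ and any $\bb\in\N^{L-N}$, and hence for all polynomials
$h$.

Let $\bA=|\bb\rangle$. Now use Lemma~\ref{lem:model}, the fact that $\sR$ commutes
with symmetric polynomials, and the Cauchy identities. The factors involving
$w_{N+1},\dots,w_L$ cancel. The coefficient of $s_\alpha[X]$ in
$\Gamma^\circ[X]\,\iota\,\Gamma^\circ[X]^{-1}|\bb\rangle$ is therefore
\begin{equation}\label{eq:theta}
v^{g(\bb)}\Alt\sR\bigl(w^\delta s_\beta(w_1,\dots,w_N)E_\bb^+\bigr),
\end{equation}
where $\beta=\alpha$ in case (a) and $\beta=\alpha'$ in case (b). In either model
the block of $K_i[\alpha]$ is $\bd=\delta+(\beta_N,\dots,\beta_1)$.

In case (a), every exponent vector of $w^\delta s_\beta$ is majorized by $\bd$. By
Lemma~\ref{lem:order}, \eqref{eq:theta} is a combination of vectors $|\ba\rangle$
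with $\ba\preceq(\bb,\bd)$. This is the assertion.

In case (b), $w^\delta s_\beta$ and $w^\bd$ have the same antisymmetrization. By
Lemma~\ref{lem:order}, \eqref{eq:theta} equals $|(\bd,\bb)\rangle$ plus a
combination of vectors $|\ba\rangle$ with $\ba\prec(\bd,\bb)$. Passing from holes
to beads reverses the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a tuple $(\bC^i)$ contributes to the coefficient of $\bs_\nu$ in
\eqref{eq:trace2}. Put $\bD^i=(K_i[\nu^{(i)}],C^{i-1}_0,C^{i-1}_1,\dots)$. The
stacks end in $\lambda$, so the following sum telescopes:
\begin{equation}\label{eq:telescope}
\sum_if(\bD^i,\bC^i)=\sum_i\bigl(f(K_i[\nu^{(i)}])-f(K_i[\lambda^{(i)}])\bigr)
=\sum_{j\ge1}\bigl(f(\nu_j-j+1)-f(\lambda_j-j+1)\bigr).
\end{equation}
By the Hardy--Littlewood--P\'olya characterization of majorization, the right side
is nonnegative for all convex $f$ if and only if $\nu\ge\lambda$.
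Proposition~\ref{prop:key} thus gives $\nu\ge\lambda$ when $z=q$, and
$\nu\le\lambda$ when $z=t$.

If $z=t$ and $\nu=\lambda$, then \eqref{eq:telescope} vanishes, which forces
$\bC^i=\bD^i$ for all $i$. The only such tuple is
$C^i_m=K_{i-m}[\lambda^{(i-m)}]$, and it contributes $1$. Together with
Theorem~\ref{thm:compact}, this shows that over $\Q(q,t)$
\[
\Phi_qF_\lambda\in\Span\{\bs_\nu:\nu\ge\lambda\},\qquad
\Phi_tF_\lambda\in\bs_\lambda+\Span\{\bs_\nu:\nu<\lambda\}.
\]

In particular the $F_\nu$ form a basis, and both $\{\Phi_qF_\nu\}$ and
$\{\Phi_tF_\nu\}$ are triangular bases. After $t$ is inverted, a function
satisfying the two triangularity conditions of Definition~\ref{def:wreath} lies in
both $\Span\{F_\nu:\nu\ge\lambda\}$ and $\Span\{F_\nu:\nu\le\lambda\}$. So these
functions are exactly the multiples of $F_\lambda$. Finally, the coefficient of
$s_{(n)}[X^{(0)}]$ equals that of $(x_1^{(0)})^n$, and
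Proposition~\ref{prop:norm} gives the scalar.
\end{proof}

\section{A Schur expansion at $t=0$}\label{sec:schur}

Recall that for $r=1$ the Schur coefficients of $P_\lambda(X;q,0)$ are the
Kostka--Foulkes polynomials $K_{\nu'\lambda'}(q)$, which Lascoux and
Sch\"utzenberger computed with the charge statistic; see \cite{Mac}. For any $r$,
Theorem~\ref{thm:main} gives $P_\lambda(X;q,0)=F_\lambda|_{t=0}$. Up to a power of
$q$, this is the coefficient of the highest power of $t$ in $\Ht_\lambda$.

\begin{definition}
A tableau is \emph{$t$-free} if $t$ does not divide its weight. It is
\emph{ballot} if the following holds within each color, for all $\ell,j\ge1$: if
the cells labelled $\ell+1$ have a $j$th largest head $b$, then the cells labelled
$\ell$ have a $j$th largest head, and it exceeds $b-r$.
\end{definition}

Let $\alpha^{(i)}_\ell(T)$ be the number of cells of color $i$ and label $\ell$.
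If $T$ is ballot, each $\alpha^{(i)}(T)$ is a partition.

\begin{theorem}\label{thm:schur}
For every $r$ and $\lambda$,
\[
P_\lambda(X;q,0)=\sum_{T}q^{\sum_um(u)}\prod_{i\in\Z/r\Z}
s_{\alpha^{(i)}(T)}[X^{(i)}],
\]
where the sum is over the finitely many $t$-free ballot tableaux of shape
$\lambda^\bullet$.
\end{theorem}

In Example~\ref{ex:22} there are three such tableaux, and they give
$s_1[X^{(0)}]s_1[X^{(1)}]+qs_{11}[X^{(0)}]+qs_{11}[X^{(1)}]$. The cancellation in
the proof follows Gasharov \cite{Gas} and Fomin--Greene \cite{FG}.

\begin{proof}
In Theorem~\ref{thm:compact} we have $c(u_n)\in B(\lambda)$, so $t$ divides
$\zeta(u_n)$. Every $t$-free tableau is therefore some $T(S,\sigma)$. A ballot
tableau has labels at most $n$, so the sum is finite.

Set $t=0$, fix a color, and put $U_c=\sum_mU_{m,c}$. Suppose that one step of type
(H) contains two moves whose heads differ by less than $r$. They are on different
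levels, and the window of the higher one contains the source or the target of the
lower one. That site is not a stationary hole, so the weight is zero. Hence
\[
\sH(x)=\sum_Cx^{|C|}U_C,\qquad U_C=U_{c_1}U_{c_2}\cdots,
\]
summed over finite \emph{chains} $C=(c_1,c_2,\dots)$ with $c_{j+1}\le c_j-r$.

We use two commutation relations. First, $U_c$ and $U_{c'}$ commute if
$|c-c'|>r$, because $U_c$ involves only sites in $[c-r,c]$. Second, let
$\sH_{\le c}(x)$ be the sum over chains with all elements at most $c$. Then
$\sH_{\le c}(x)$ and $\sH_{\le c}(y)$ commute. This is because $\sH(x)$ and
$\sH(y)$ do, and the initial and final stacks determine the multiset of heads.

In $k$ variables,
$\Gamma=\sum x_1^{|C_1|}\cdots x_k^{|C_k|}\,U_{C_k}\cdots U_{C_1}$. Call
$(j,\ell)$ a \emph{violation} if $C_{\ell+1}$ has a $j$th element $b$ and $C_\ell$
has no $j$th element exceeding $b-r$. If a tuple of chains has a violation, select
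the one with $j$ minimal and then $\ell$ maximal. By minimality, $C_\ell$ has at
least $j-1$ elements, and its first $j-1$ elements exceed $b$.

Keep these $j-1$ elements, the first $j$ elements of $C_{\ell+1}$, and all the
other chains. Let the remaining tails of $C_\ell$ and $C_{\ell+1}$ vary over all
chains with elements at most $b-r$. Every resulting tuple has the same selected
violation, so this partitions the tuples with violations into classes. By the
first relation, the tails commute past the kept elements of $C_\ell$. So the sum
over a class has the form
\[
x_\ell^{j-1}x_{\ell+1}^{j}\;W\,\sH_{\le b-r}(x_{\ell+1})\,\sH_{\le b-r}(x_\ell)\,W',
\]
with $W$ and $W'$ independent of $x_\ell$ and $x_{\ell+1}$. After multiplication
by $x_1^{k-1}x_2^{k-2}\cdots x_{k-1}$, it is symmetric in $x_\ell$ and
$x_{\ell+1}$ by the second relation. Its antisymmetrization is thus zero.

Now multiply $\Gamma$ by the same monomial, antisymmetrize, and divide by the
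Vandermonde determinant. Since $\Gamma$ is symmetric, we obtain
\[
\Gamma=\sum s_{(|C_1|,\dots,|C_k|)}(x_1,\dots,x_k)\,U_{C_k}\cdots U_{C_1},
\]
summed over the tuples without violations. Inserting this in \eqref{eq:trace} for
each color proves the theorem.
\end{proof}

\end{document}
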